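# Maximum weight clique in circle trapezoid graphs, without data structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koo and Moschetti recently showed that a maximum weight clique of $n$ circle trapezoids can be found in $O(n\log^2 n)$ time. Their algorithm uses a persistent segment tree of segment trees with lazy propagation. We give a short, self-contained proof whose algorithm uses only sorting and arrays, in $O(n\log n)$ space. We write the problem as $O(n\log n)$ two-way choices that depend on a parameter. Each choice switches at most once as the parameter grows, so running them at the median parameter settles every choice on one of the two halves. The same proof covers circle, circular-arc and polygon-circle graphs.

## 1. Introduction

An *object* is the convex hull of one or more pairwise disjoint closed arcs of a fixed circle. An arc may be a single point. A *clique* is a set of pairwise intersecting objects.

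**Theorem 1.** *Given objects with real weights and $N$ arcs in total, a maximum weight clique can be found deterministically in $O(N\log^2N)$ time and $O(N\log N)$ space.*

As usual, comparing endpoints and adding, subtracting or comparing weights takes constant time. Different objects may share endpoints.

A *circle trapezoid* is an object with two arcs. So Theorem 1 gives $O(n\log^2 n)$ time for $n$ circle trapezoids, which is the main theorem of Koo and Moschetti [KM]. Taking the objects to be chords, hulls of single arcs, or inscribed polygons gives their bounds for circle, circular-arc and polygon-circle graphs.

**Previous results.** Felsner, Müller and Wernisch [FMW] introduced circle trapezoid graphs and gave an $O(n^2\log n)$ algorithm. For unit weights, $O(n\log^2 n)$ time was achieved by Tiskin [Ti] for circle graphs and by Moschetti, Polak and Schmidt [MPS] for circular-arc graphs. Both use fast multiplication of structured Monge matrices. Koo and Moschetti [KM] obtained the time bound of Theorem 1, building on [MPS] and on Korogi's persistent structure for weighted range longest increasing subsequence queries [Ko]. To my knowledge, theirs is the best known bound and the only previous proof of it.

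**What is new.** The time bound is that of [KM]. The contribution is a simpler proof and algorithm, as summarized below. The $O(N\log N)$ space bound is a by-product: [KM] states no space bound, and the direct bound for its persistent structure is $O(N\log^2N)$.

| Task | In [KM] | Here |
|---|---|---|
| Reduction | Through trapezoids, boxes, red and blue corners, and staircases, with special corners and two correction terms | One signed count (Lemma 2) |
| Monotonicity | A Monge inequality from planarity, then an argument for vectors left outdated by lazy updates | One union and one intersection (Lemma 3) |
| Computation | A persistent segment tree of segment trees with two kinds of lazy tags, and a two-dimensional range sum structure | A fixed list of assignments (Lemma 4), evaluated by halving (Lemma 5) |
| Recovering the clique | The trapezoid graph algorithm of [FMW] | Ordinary traceback |

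**Credit for ideas.** The proof uses no outside result, but it borrows several ideas.

- Cutting the circle at a fixed place comes from [MPS].
- Describing objects by spans and gaps comes from [KM], and our table $F$ is a variant of their dynamic program.
- Exploiting maxima that switch only once is the idea of [Ko], also used in [KM].
- The union and intersection argument is the standard one for nested optima in parametric optimization [To, GGT].
- The table entries that we keep resemble the vertices of a small Manhattan network [GKKS].
- Lemma 5 adapts the "halve and contract" method of Das, Kipouridis, Probst Gutenberg and Wulff-Nilsen [DKPW] for shortest paths in planar graphs.

## 2. Cliques are closed sets of intervals

Discard all objects of negative weight. The empty clique is allowed. We write $w(\cdot)$ for total weight.

Divide the circle into *cells*: the distinct endpoints of the arcs, and the open arcs between consecutive endpoints. There are at most $4N$ cells. Number them $1,2,\dots$ clockwise, starting anywhere, and let $m$ be the least power of two with $m\ge 4N$.

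Each object meets the circle in a set of cells. Its *span* is the smallest integer interval containing these cells. Its *holes* are the maximal subintervals of the span containing none of them. We claim:

> $(*)$ Two objects are disjoint if and only if their spans are disjoint or the span of one lies in a hole of the other.

To see this, call the objects $T$ and $T'$, where the span of $T$ starts no later than that of $T'$. Removing $T$ from the disk leaves one convex component for each *gap* of $T$, that is, for each maximal arc of the circle that avoids $T$. So $T'$ avoids $T$ exactly when all cells of $T'$ lie in one gap of $T$. A gap is either a hole or the complement of the span. The cells of $T'$ lie in a hole exactly when its span does. They lie outside the span of $T$ exactly when they all come after it, that is, when the spans are disjoint. This proves $(*)$.

For every object $T$, create the following weighted intervals, called *items*:

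- its span, with weight $+w(T)$;
- each of its holes, with weight $-w(T)$.

Equal intervals from different objects are separate items. There are at most $2N$ items, and sorting produces them in $O(N\log N)$ time.

A subset $U$ of a family $W$ of items is *closed in $W$* if every item of $W$ that contains an item of $U$ belongs to $U$. Let $I_\theta$ be the family of items that contain the integer $\theta$.

**Lemma 2.** *The maximum weight of a clique equals the maximum of $w(U)$ over all $\theta\in\{1,\dots,m\}$ and all $U$ closed in $I_\theta$. Any such $U$ yields a clique of weight $w(U)$ in $O(N)$ time.*

*Proof.* Given $U$ closed in $I_\theta$, let $K(U)$ be the set of objects that have their span in $U$ and no hole in $U$. At most one hole of an object contains $\theta$. If that hole is in $U$, then so is the span, and their weights cancel. Hence $w(K(U))=w(U)$. The spans of the members of $K(U)$ all contain $\theta$. None lies in a hole of another member, since that hole would then be in $U$. By $(*)$, $K(U)$ is a clique.

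Conversely, let $K$ be a nonempty clique. By $(*)$ its spans pairwise intersect, so they all contain their largest left end $\theta$. Let $U$ consist of all items that contain the span of some member of $K$. Then $U$ is closed in $I_\theta$. No hole of a member of $K$ is in $U$, by $(*)$ and because a hole cannot contain its own span. So $K\subseteq K(U)$, and $w(K)\le w(K(U))=w(U)$. ∎

## 3. A recurrence that switches once

For $1\le\theta\le m$ and $0\le x,y\le m$, define

$$W_\theta(x,y)=\{\text{items }[a,b] : a\le x,\ \theta\le b\le y\},$$

$$F_\theta(x,y)=\max\{w(U): U\text{ closed in }W_\theta(x,y)\}.$$

Then $F_\theta(0,y)=F_\theta(x,0)=0$. Since $I_\theta=W_\theta(\theta,m)$, our task is to compute $F_\theta(\theta,m)$ for every $\theta$.

Two facts follow directly from the definitions. First, unions and intersections of closed sets are closed. Second, for $x'\le x$ and $\eta\ge\theta$, the family $W_\eta(x',y)$ is closed in $W_\theta(x,y)$. Its closed sets are therefore exactly the closed sets of $W_\theta(x,y)$ that lie inside it.

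View an item $[a,b]$ as the point $(a,b)$. For integers $0\le x'<x\le m$ and $0\le y'<y\le m$, call the rectangle $(x',x]\times(y',y]$ *simple* if it contains no item or is a unit square.

**Lemma 3.** *Let $(x',x]\times(y',y]$ be simple. Let $H$ be the set of items with $a\le x$ and $y'<b\le y$, and let $c=w(H)$. Then*

$$F_\theta(x,y)=\begin{cases}F_\theta(x,y')+c&\text{if }\theta\le y'+1\text{ and }F_\theta(x,y')+c>F_\theta(x',y),\\ F_\theta(x',y)&\text{otherwise.}\end{cases}\tag{1}$$

*If the second case applies at $\theta$, then it applies at every $\eta>\theta$.*

*Proof.* Let $R$ be the set of items of $W_\theta(x,y)$ with $a>x'$.

Suppose $\theta>y'+1$. Then $R$ is empty: an item of $R$ would lie in the rectangle, and $y'+1<b\le y$ would show that the rectangle is not a unit square. So $F_\theta(x,y)=F_\theta(x',y)$.

Suppose $\theta\le y'+1$. Then $W_\theta(x,y)$ is the disjoint union of $W_\theta(x,y')$ and $H$. Moreover, every item of $H$ contains every item of $R$:

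- If the rectangle is empty, items of $H$ have $a\le x'$ and $b>y'$, while items of $R$ have $a>x'$ and $b\le y'$.
- If it is a unit square, items of $H$ have $a\le x$ and $b=y$, while items of $R$ have $a=x$ and $b\le y$.

So every closed set avoids $R$ or includes $H$. Those that avoid $R$ are the closed sets of $W_\theta(x',y)$. Since $H$ is itself closed, those that include $H$ are the sets $H\cup U$ with $U$ closed in $W_\theta(x,y')$. This proves (1).

By (1), the second case applies exactly when $F_\theta(x',y)\ge F_\theta(x,y)$. Suppose it does, and let $\eta>\theta$. Let $V$ attain $F_\theta(x',y)$ and let $U$ attain $F_\eta(x,y)$. Both sets are closed in $W_\theta(x,y)$, and $V$ is optimal there. Hence $w(U\cup V)\le w(V)$, so

$$w(U\cap V)=w(U)+w(V)-w(U\cup V)\ge w(U).$$

As $U\cap V$ is closed in $W_\eta(x',y)$, we get $F_\eta(x',y)\ge F_\eta(x,y)$. ∎

## 4. Only $O(N\log N)$ entries are needed

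A *program* with parameter $\theta$ is a list of lines, the $i$-th of the form

$$z_i:=\ \textbf{if }\ \theta\le t_i\text{ and }A_i>B_i\ \textbf{ then }\ A_i\ \textbf{ else }\ B_i .$$

Here $t_i$ is a constant, and $A_i$ and $B_i$ are *terms*. A term is a constant, or an earlier variable plus a constant. No constant depends on $\theta$.

A line *fires* at $\theta$ if its condition holds when the program is run with that $\theta$. The program is *monotone* on an integer interval $J$ if every line that fires at some $\theta\in J$ also fires at all smaller values in $J$.

**Lemma 4.** *In $O(N\log N)$ time we can write a program of $O(N\log N)$ lines, monotone on $\{1,\dots,m\}$, that computes $F_\theta(x,m)$ for every $x\in\{1,\dots,m\}$.*

*Proof.* A *dyadic interval* is one obtained from $(0,m]$ by halving zero or more times. For each $x=1,\dots,m$, cut $(0,m]$ into dyadic intervals, the *pieces of column $x$*, by the following rule:

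> Keep halving any interval of length greater than 1 that contains the right end $b$ of an item $[a,b]$ with $a\in\{x,x+1\}$.

An item causes at most $\log_2 m$ halvings in each of at most two columns. So there are $O(N\log N)$ pieces in all.

Go through the columns from left to right, and through the pieces of each column in increasing order. For a piece $(y',y]$ of column $x$, let $x'$ be the last earlier column that has a piece with upper end $y$, or $x'=0$ if there is none. Write (1) as the line that computes $F_\theta(x,y)$. Each of $F_\theta(x,y')$ and $F_\theta(x',y)$ is either a boundary value $0$ or computed by an earlier line.

By Lemma 3, this program is correct and monotone provided each rectangle $(x',x]\times(y',y]$ is simple. Suppose one contains an item $[a,b]$. Every dyadic interval that contains $b$ and has length at least 1 arises while cutting column $a$, and also while cutting column $a-1$ if $a>1$. One of these intervals is $(y',y]$, so these columns have a piece with upper end $y$. Since $x'<a\le x$, the choice of $x'$ forces $a=x$, and then $x'=x-1$. Finally, $(y',y]$ contains $b$ but was not halved in column $a$, so it has length 1. The rectangle is thus a unit square.

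To write the program within the time bound, keep two arrays. The first records, for each $y$, the last column that had a piece with upper end $y$. This gives $x'$. The second has a counter for each dyadic interval. On reaching column $x$, add the weight of each item $[x,b]$ to the $O(\log m)$ counters whose intervals contain $b$. The counter of $(y',y]$ then gives $c$. ∎

## 5. Running a monotone program for all parameters

**Lemma 5.** *Suppose we are given a program of $M$ lines, monotone on an interval $J$ of $m\ge2$ integers, and one output term $O_\theta$ for each $\theta\in J$. Then the value of $O_\theta$ at parameter $\theta$ can be computed for all $\theta\in J$ in $O((M+m)\log m)$ time and $O(M+m)$ space.*

*Proof.* Run the program at a median $\mu$ of $J$ and report $O_\mu$. By monotonicity:

- a line that fires at $\mu$ is just $z_i:=A_i$ for all $\theta<\mu$ in $J$;
- a line that does not fire at $\mu$ is just $z_i:=B_i$ for all $\theta>\mu$ in $J$.

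For the half $\theta<\mu$, eliminate the lines of the first kind by substitution. This takes one pass through the program. For each eliminated variable, store the equivalent term in the surviving variables, and substitute it in later lines and in the outputs of this half. A term substituted into a term is again a term, so each substitution takes constant time. Renumber the surviving variables consecutively.

On this half, each surviving line has the same value as before and fires at the same parameters. So the new program is monotone and gives the same outputs. For the half $\theta>\mu$, eliminate the lines of the second kind in the same way. Discard the old program and recurse on each nonempty half.

A call takes time linear in its number of lines and outputs. **Every line and every output is passed to at most one of the two recursive calls.** Hence each of the $O(\log m)$ levels of the recursion takes $O(M+m)$ time. For the same reason, the subproblems pending at any moment have total size $O(M+m)$. ∎

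## 6. Proof of Theorem 1

Build the items and the program of Lemma 4. Apply Lemma 5, with $O_\theta$ the variable of the entry $(x,y)=(\theta,m)$. This gives $F_\theta(\theta,m)$ for all $\theta$ in $O(N\log^2N)$ time and $O(N\log N)$ space. By Lemma 2, the largest of these values is the maximum weight of a clique.

To find the clique, run the program once more at a best $\theta$ and trace back from $(\theta,m)$ until a coordinate is $0$. If the line of $(x,y)$ fires, take its set $H$ and move to $(x,y')$. Otherwise move to $(x',y)$. By the proof of Lemma 3, the union $U$ of the sets taken is an optimal closed set of $I_\theta$.

The ranges $(y',y]$ of the sets taken are disjoint. So, with the items grouped by right end, listing $U$ takes $O(N)$ time. Lemma 2 turns $U$ into a maximum weight clique. ∎
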